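\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\rmJ}{\mathrm{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation}{Conventions and notations}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

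\begin{document}

\title[Isometric immersions with prescribed mean curvature]
{Isometric immersions with prescribed mean curvature into
$3$-dimensional homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the metric and the mean curvature function determine an immersion of a surface into a homogeneous $3$-manifold with a $4$-dimensional isometry group, up to congruence and a universally bounded number of choices. The only exceptions are minimal surfaces in product spaces and two classes of surfaces with constant mean and Gauss curvatures. Near a generic point, we also reduce the existence of the immersion to a finite algebraic system. As an application, minimal surfaces of non-constant curvature have no associate family when the bundle curvature is not zero.
\end{abstract}

\maketitle

\section{Introduction}

A fundamental theorem of surface theory lists data on a surface that determine an immersion. It raises the question of how much of these data is really needed.

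Let $\E$ be a simply connected homogeneous $3$-manifold with a $4$-dimensional isometry group. It has a base curvature $\kappa$, a bundle curvature $\tau$ with $\kappa\neq4\tau^2$, and a unit vertical Killing field $\xi$. Daniel \cite{D07,D09} proved that an immersion of a surface $\cV$ into $\E$ is determined by a quadruple $(\rmd s^2,\rmS,T,\nu)$: the metric, the shape operator, and the tangential and normal parts of $\xi$. He characterized these quadruples by a system of differential equations, whose Gauss equation is
$$K=\det\rmS+\tau^2+(\kappa-4\tau^2)\nu^2.$$

G\'alvez, Mart\'\i nez and Mira \cite{GMM} showed that the metric and \emph{both principal curvatures} determine a real analytic immersion, unless it has constant mean curvature (CMC) or is invariant by a one-parameter group. Santiago \cite{San} completed this by counting the mates and finding all continuous deformations that preserve the principal curvatures. Other choices of data are studied in \cite{CMS}.

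In a space form, prescribing the principal curvatures of an isometric immersion is the same as prescribing its mean curvature $H$. In $\E$ it amounts to prescribing both $H$ and $\nu^2$. When $H$ alone is given, to our knowledge only two cases were understood. If $H=\tau=0$ and $K$ is not constant, the immersions form at most six associate families, up to congruence (Daniel \cite{D15}). If $H$ and $K$ are both constant, they were classified in \cite{D15} and by Daniel, Domingos and Vit\'orio \cite{DDV}.

We treat an arbitrary smooth metric and an arbitrary smooth function $H$.

\begin{thmintro}[theorem \ref{finite}]
Let $\cV$ be a connected oriented Riemannian surface and $H$ a smooth function on $\cV$. Up to congruence there are at most $991$ isometric immersions of $\cV$ into $\E$ with mean curvature $H$, unless $H$ is constant and
$$H=\tau=0,\quad\text{or}\quad K\equiv0,\quad\text{or}\quad K\equiv4H^2+\kappa.$$
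\end{thmintro}

So in the uniqueness part of Daniel's theorem one can discard $T$, $\nu$ and the traceless part of $\rmS$, at the cost of a finite ambiguity. The existence part has a counterpart too: near a generic point, these data can be found by solving finitely many polynomial equations (theorem \ref{existence}).

Each of the three exceptions occurs, and we obtain the exact list of pairs $(\rmd s^2,H)$ on a simply connected surface with infinitely many immersions (corollary \ref{infinite}). In contrast with $\R^3$ (see \cite{BE}), a surface with non-constant mean curvature never has a non-trivial isometric deformation preserving $H$. We also answer the question, left open in \cite[section 5.1]{D07}, of the existence of an associate family for minimal surfaces when $\tau\neq0$ (corollary \ref{associate}). We do not find the optimal bound; example \ref{four} shows that it is at least $4$.

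The proof starts from an integrability condition which, for constant $H$, was found in \cite{D15,DDV}. If there are too many immersions, its complex zero set contains a curve or a surface invariant under the compatibility equations. This way of counting solutions with B\'ezout's theorem is due to Hrushovski and Pillay \cite{HP}. The main step is to exclude such invariant subvarieties. We do it by expanding the equations at a pole of $\nu$, in the spirit of the Painlev\'e test \cite{WTC}.

\begin{notation}
Mean curvatures are taken with respect to the normal given by the orientations. Two immersions are congruent if they differ by an orientation-preserving isometry of $\E$. We denote by $\cI(\rmd s^2,H)$ the set of congruence classes of isometric immersions with mean curvature $H$. We set
$$c=\kappa-4\tau^2\neq0,\quad a=H+i\tau,\quad b=H-i\tau,\quad W=ab-K.$$
Note that $4H^2+\kappa=4ab+c$.
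\end{notation}

\section{Preliminaries}

\subsection{The compatibility equations}

Let $\rmJ$ be the rotation of angle $\frac\pi2$ on the tangent bundle of $\cV$.

\begin{thm}[\cite{D07,D09}]\label{daniel}
If $\cV$ is simply connected, a quadruple $(\rmd s^2,\rmS,T,\nu)$ with $\rmS$ symmetric and $||T||^2+\nu^2=1$ comes from an isometric immersion into $\E$ if and only if it satisfies the Gauss equation and
\begin{gather*}
(\nabla_X\rmS)Y-(\nabla_Y\rmS)X=c\nu(\langle Y,T\rangle X-\langle X,T\rangle Y),\\
\nabla_XT=\nu(\rmS X-\tau\rmJ X),\qquad \rmd\nu(X)=-\langle\rmS X-\tau\rmJ X,T\rangle.
\end{gather*}
The immersion is unique up to congruences preserving $\xi$. Congruences reversing $\xi$ change $(T,\nu)$ into $(-T,-\nu)$.
\end{thm}

We use the complex form of these equations (compare \cite{FM}). Write locally $\rmd s^2=e^{2\varphi}|\rmd z|^2$. On a quantity $f$ of weight $j$ we set
$$\pa f=2e^{-\varphi}(f_z-j\varphi_zf),\qquad \pb f=2e^{-\varphi}(f_{\bar z}+j\varphi_{\bar z}f).$$
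Functions have weight $0$ and weights add under products. The operator $\pa$ raises the weight by $1$, $\pb$ lowers it by $1$, and conjugation changes its sign. On functions $\pb\pa=\Delta$, and in weight $j$
\begin{equation}\label{comm}
\pb\pa f-\pa\pb f=2jKf.
\end{equation}
With $Z=2e^{-\varphi}\pa_z$, let $t=\langle T,Z\rangle$ and $s=\frac12\langle\rmS Z,Z\rangle$, of weights $1$ and $2$. We call $(\nu,t,s)$ the \emph{data} of the immersion. Put
$$h=\pa H,\qquad n=c\nu^2,\qquad R=W+n.$$
The equations of theorem \ref{daniel} become
\begin{gather}
t\bar t=1-\nu^2,\qquad s\bar s=R,\label{quadrics}\\
\pa t=2\nu s,\quad \pb t=2a\nu,\quad \pa\nu=-bt-s\bar t,\quad \pb s=h+c\nu t.\label{system}
\end{gather}
Differentiating $s\bar s=R$ gives
\begin{equation}\label{ds}
\bar s\,\pa s=\Psi:=\pa W-2cb\nu t-s(\bar h+3c\nu\bar t).
\end{equation}
By \emph{the system} we mean \eqref{quadrics}--\eqref{ds} together with the conjugate equations. Where $s\bar s\neq0$, it prescribes all first derivatives of $\nu,t,\bar t,s,\bar s$.

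\subsection{The integrability condition}

\begin{lemma}\label{lemF}
A solution of the system with $s\bar s\neq0$ satisfies
$$F:=\bar sP+s\bar P+G=0,$$
where
\begin{align*}
P={}&3cb(W-n)t^2+c\nu t(3\pa W-2bh)+h\pa W-R\pa h,\\
G={}&R\big(\Delta W-2h\bar h-6c\nu(t\bar h+\bar th)\big)-\pa W\pb W+2c\nu(a\bar t\pa W+bt\pb W)\\
&+4R(W+c)(W-2n)-ab\big(6n^2+(14W+2c)n+4W^2-2cW\big).
\end{align*}
\end{lemma}

\begin{proof}
Equation \eqref{comm} for $s$, multiplied by $R\bar s$, reads $R\Theta-\Psi\bar\Psi=0$ with $\Theta=\pb\Psi-\bar s\pa(h+c\nu t)-4KR$. By \eqref{quadrics} and \eqref{system},
\begin{align*}
\Theta={}&\Delta W-h\bar h-3c\nu(t\bar h+\bar th)-s\pb\bar h-\bar s\pa h+3c(b\bar st^2+as\bar t^2)\\
&+2ab(c-3n)+4R(c-3n-K)-3n(c-n).
\end{align*}
Expanding $R\Theta-\Psi\bar\Psi$ and using \eqref{quadrics} gives $F$.
\end{proof}

We now regard $\nu,t,\bar t,s,\bar s$ as five independent variables, so that $F$ is a polynomial of degree $5$. The system defines two derivations $D_1=\bar s\pa_z$ and $D_2=s\pa_{\bar z}$ on polynomials in these variables with smooth coefficients. They preserve the relations \eqref{quadrics} and raise the degree by at most $2$. Let $\cF_j$ be the finite set of polynomials obtained from $F$ by applying $D_1$ or $D_2$ at most $j$ times. Their coefficients are universal polynomials in $\kappa$, $\tau$, $e^{\pm\varphi}$, $H$ and the derivatives of $\varphi$ and $H$.

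\section{Isometric immersions with prescribed mean curvature}

\begin{defn}
The pair $(\rmd s^2,H)$ is \emph{exceptional} if $H$ is constant and $H=\tau=0$, or $K\equiv0$, or $K\equiv4H^2+\kappa$. A conformal disc $U\subset\cV$ is \emph{admissible} if one of the following holds on $U$:
\begin{itemize}
\item $\rmd H$ does not vanish;
\item $H$ is constant, $a\neq0$, and $K(K-4H^2-\kappa)$ does not vanish.
\end{itemize}
\end{defn}

A non-exceptional pair on a connected surface has an admissible disc.

\begin{thm}\label{finite}
Let $\cV$ be connected and oriented. If $(\rmd s^2,H)$ is not exceptional, then $\cI(\rmd s^2,H)$ has at most $991$ elements.
\end{thm}

\begin{thm}\label{existence}
There is a universal integer $j_0$ with the following property. Let $U$ be an admissible disc. For every $p_0$ in a residual subset of $U$, a triple $(\nu,t,s)\in\R\times\C\times\C^*$ is the value at $p_0$ of the data of an isometric immersion of a neighbourhood of $p_0$ with mean curvature $H$ if and only if, at $p_0$, it satisfies \eqref{quadrics} and annihilates $\cF_{j_0}$. The germ of this immersion is then unique up to congruence.
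\end{thm}

\subsection{A differential field}\label{field}

Fix an admissible disc $U$ and possibly finitely many immersions of it. Consider the countable $\Q$-algebra generated by $i,\kappa,\tau,\varphi,e^{\pm\varphi},H$, the data of these immersions, their conjugates, and all their derivatives. The boundary of the zero set of an element is closed and nowhere dense. Choose $p_0$ outside all these boundaries, which is a residual condition.

An element that vanishes at $p_0$ then vanishes near $p_0$. So evaluation at $p_0$ embeds the ring of germs in $\C$. Let $\K\subset\C$ be the algebraic closure of its field of fractions. The commuting derivations $\pa_z$, $\pa_{\bar z}$ extend uniquely to $\K$. In $\K$ we have $ab\neq0$ and
\begin{equation}\label{hyp}
h\bar h\neq0,\qquad\text{or}\qquad h=\bar h=0\ \text{ and }\ K\notin\{0,4ab+c\}.
\end{equation}

Let $\cX\subset\K^5$ be the smooth irreducible threefold defined by \eqref{quadrics} and $s\bar s\neq0$. A subvariety of $\cX$ is \emph{invariant} if its ideal is stable under $D_1$ and $D_2$. The invariant points are the solutions of the system in $\K$ with $s\bar s\neq0$.

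\begin{prop}\label{key}
The hypersurface $\{F=0\}$ of $\cX$ contains no irreducible invariant curve or surface.
\end{prop}

The proof occupies sections \ref{variables} to \ref{first}. We assume that such a subvariety exists and let $L$ be its function field. Then $\pa$ and $\pb$ act on $L$, and the system and $F=0$ hold in $L$. These equations and \eqref{hyp} are symmetric under the exchange of barred and unbarred symbols, and of $a$ and $b$.

\subsection{A change of variables}\label{variables}

\begin{lemma}\label{transc}
In $L$ we have $t\bar t\neq0$ and $\nu\notin\K$.
\end{lemma}

\begin{proof}
If $t=0$, then $\pb t=2a\nu$ gives $\nu=0$, contradicting \eqref{quadrics}. Likewise $\bar t\neq0$.

Assume $\nu\in\K$. Since $s\bar t=-\pa\nu-bt$, we have $L=\K(t)$, so $t$ is transcendental. The identity $R(1-\nu^2)=(\pa\nu+bt)(\pb\nu+a\bar t)$ then gives $\pa\nu=\pb\nu=0$ and $K=c\nu^2$. Hence $s=-bt^2/(1-\nu^2)$, and the last equation of \eqref{system} becomes
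$$\bar ht^2+\nu\big(4ab+c(1-\nu^2)\big)t+(1-\nu^2)h=0.$$
Thus $h=0$ and $K\in\{0,4ab+c\}$, contradicting \eqref{hyp}.
\end{proof}

We introduce the following elements of $L$. All have weight $0$, except $w$ which has weight $-1$:
\begin{gather*}
m=\frac1n,\quad v=\frac{c\bar t^2}{\bar s},\quad w=\frac{\nu\bar s}{\bar t},\quad \eta=mv,\quad k=mv^2,\\
r=1+Wm,\quad \rho=1-cm,\quad H_1=\frac{\bar h}w,\quad H_2=\frac{\pb\bar h}{w^2},\quad W_1=\frac{\pb W}w.
\end{gather*}
Then $c\nu\bar t=vw$, $\bar s=\eta w^2$, $c\nu t=-\rho/(m\eta w)$ and $s=r/(m\eta w^2)$. Taking logarithmic derivatives and using the system, we get
\begin{gather}
\eta\,\pa w=H_1-b-W\eta-bcm,\label{dw}\\
w\pa m=2(r-b\rho/v),\qquad mw\pa v=4b-H_1-v,\label{dmv}\\
\begin{aligned}
\eta w\,\pa\eta&=k+(2b-H_1)\eta+2W\eta^2+2bcm\eta,\\
\eta w\,\pa k/k&=6b-2H_1+2W\eta+2bcm,
\end{aligned}\label{dek}\\
\frac{\pb\nu}{w\nu}=\rho-a\eta,\qquad \frac{\pb\bar t}{w\bar t}=2,\qquad
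\frac{\pb\bar s}{w\bar s}=\frac{3\rho+mW_1-2a\eta-m\eta wh}r.\label{dbar}
\end{gather}
The equation $\Phi:=\eta m^2F=0$ reads
\begin{equation}\label{Phi}
\begin{aligned}
0={}&3b(Wm-1)\rho^2+6r\rho H_1-r^2H_2+3ak(W^2m^2-1)\\
&+m(rH_1-2b\rho)W_1-6kmrwh\\
&+\eta\big(r(3W_1-2aH_1)+4r(W+c)(Wm-2)-6ab\big)+\eta m\,\Xi,
\end{aligned}
\end{equation}
where $\Xi\in\K[\eta,m,w]$ and, at $\eta=m=0$,
$$\Xi=\Delta W-2h\bar h-w(3\pa W-2bh)-ab(14W+2c).$$

We will use discrete valuations of $L$ over $\K$ at which $\nu$ has a pole. We write $[f]$ for the order of the pole of $f$, normalized by $[\nu]=1$, and $f=o(g)$ if $[f]<[g]$.

\begin{lemma}\label{residue}
If $[\eta]<0$ and $[w]=[k]=0$, then in the residue field
\begin{gather}
H_2=6H_1-3b-3ak,\label{res0}\\
3W_1-8W=8c+18ab+2aH_1-6(H_1-b)^2/k.\label{res1}
\end{gather}
\end{lemma}

\begin{proof}
Since $m=\eta^2/k$, we have $\Phi=\Phi_0+\eta\Phi_1+m\Phi_2+O(\eta^3)$ with
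\begin{align*}
\Phi_0&=6H_1-H_2-3b-3ak,\\
\Phi_1&=3W_1-2aH_1-8(W+c)-6ab,\\
\Phi_2&=3b(W+2c)+6(W-c)H_1-2WH_2+(H_1-2b)W_1-6kwh.
\end{align*}
This gives \eqref{res0}. By \eqref{dw} and \eqref{dek}, the operator $\eta w\pa$ preserves the ring $\K[\eta,w^{\pm1},k^{\pm1}]$. Modulo $\eta$, the equation $\eta w\pa\Phi=0$ is
$$(2H_2-6H_1)(H_1-b)-3ak(6b-2H_1)+k\Phi_1=0.$$
Eliminating $H_2$ gives \eqref{res1}.
\end{proof}

\begin{lemma}\label{nosurface}
The field $L$ has transcendence degree $1$ over $\K$.
\end{lemma}

\begin{proof}
We have $\bar t\notin\K$, since $\pa\bar t=2b\nu$. If $\nu$ and $\bar t$ are algebraically dependent, differentiating their irreducible relation shows that $\pa\nu\in\K(\nu,\bar t)$. Then $s\in\K(\nu,\bar t)$ and we are done.

Otherwise, take a valuation trivial on $\K(\bar t)$ with $[\nu]=1$. Then $[P]=6$, $[\bar P]=2$, $[G]\leqslant5$ and $[s]+[\bar s]=2$, so $F=0$ forces $[\bar s]=-1$. Hence lemma \ref{residue} applies. The residue of $kw^2=c\bar t^2$ is transcendental. By \eqref{res0}, so is the residue $\zeta$ of $1/w$. Eliminating $k$, we get the polynomial identity
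$$\big(6\bar h\zeta-(\pb\bar h)\zeta^2-3b\big)\big((3\pb W-2a\bar h)\zeta-8W-8c-18ab\big)+18a(\bar h\zeta-b)^2=0.$$
The constant term gives $W=-c-3ab$, that is, $K=4ab+c$. The linear term then gives $3\pb W=2a\bar h$, that is, $(11a+9b)\bar h=0$. As $11a+9b=20H+2i\tau$, this implies $\bar h=0$, contradicting \eqref{hyp}.
\end{proof}

\subsection{The poles of $\nu$}

We fix a pole of $\nu$ on the curve, with local parameter $\pi$, so that $L\subset\K((\pi))$. A derivation $D$ of $L$ preserving $\K$ acts by
$$D\sum f_j\pi^j=\sum(Df_j)\pi^j+(D\pi)\sum jf_j\pi^{j-1}.$$
Indeed, both sides agree on $\K(\pi)$, over which $L$ is algebraic. We call $D$ \emph{tame} if $[D\pi/\pi]\leqslant0$; then $[Df]\leqslant[f]$ for all $f$. If $D$ is not tame, then $\ell=D\nu/\nu$ has a pole and $Df/f=[f]\ell+o(\ell)$ for all $f\neq0$. The same holds for the weighted operators, whose extra terms have coefficients in $\K$.

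Since $[t]+[\bar t]=2$, by symmetry we may assume $[t]\geqslant1$.

\begin{lemma}\label{kinds}
The operator $\pb$ is tame, and $([t],[s])$ is $(2,3)$ or $(3,4)$.
\end{lemma}

\begin{proof}
Let $\alpha=[t]$ and $\gamma=[s]$, so that $[\bar t]=2-\alpha$ and $[\bar s]=2-\gamma$. Since $\pb t/t=2a\nu/t$ has no pole and $\alpha\neq0$, the operator $\pb$ is tame. Then $\pb\bar t=2\nu\bar s$ gives $\gamma\geqslant\alpha+1$.

Hence $\pa t/t=2\nu s/t$ has a pole of order $d=1+\gamma-\alpha\geqslant2$. So $\pa$ is not tame, and $\ell=\pa\nu/\nu$ has order $d$. By \eqref{quadrics}, both $s\bar t/\nu$ and $c\nu\bar t/\bar s$ equal $-\alpha\ell/2+o(\ell)$. The equations for $\pa\nu$ and $\pa\bar s$ therefore give
$$\Big(\frac\alpha2-1\Big)\ell=\frac{bt}\nu+o(\ell),\qquad
\Big(2-\gamma+\frac\alpha2\Big)\ell=\frac{\bar h}{\bar s}+o(\ell).$$
If $\alpha=2$, then $[\bar h/\bar s]\leqslant\gamma-2<d$, so $\gamma=3$. If $\alpha\neq2$, the first relation gives $d=\alpha-1$, so $\gamma=2\alpha-2$ and $\alpha\geqslant3$. The coefficient in the second relation is then $4-3\alpha/2\neq0$. So $\gamma-2=d$, that is, $\alpha=3$.
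\end{proof}

We call these poles of the \emph{first} and of the \emph{second kind}. In both cases $[w]=0$ and $m,\eta$ vanish at the pole. Moreover $[k]=0$ for the first kind, and $[v]=0$ for the second. We denote values at the pole by a subscript $0$. Since $\pb$ is tame, \eqref{dbar} gives
$$\pb w_0=2w_0^2,\qquad\text{and, for the first kind,}\quad \pb k_0=0.$$
We define two derivations of $\K$ (acting in weight $0$) and an element $\mu\in\K$ by
$$f'=\pb f/w_0,\qquad \delta f=w_0\pa f,\qquad \mu=\pa w_0.$$
From $\pb w_0=2w_0^2$ and \eqref{comm} we obtain
\begin{equation}\label{rules}
\Delta f=(\delta f)'-2\delta f,\qquad \delta(f')=(\delta f)'-2\delta f-\mu f',\qquad \mu'=4\mu-2K.
\end{equation}

The map $f\mapsto\sum f^{(j)}y^j/j!$ embeds $\K$ in $\C[[y]]$ and turns $'$ into $\mathsf d=\rmd/\rmd y$. Through it we regard elements of $\K$ as series in $y$. Those we need satisfy linear equations with constant coefficients, so they are finite sums of terms $Cy^je^{\theta y}$. We call $\theta$ the \emph{exponent} of such a term.

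\begin{lemma}\label{second}
The pole is not of the second kind.
\end{lemma}

\begin{proof}
Assume that it is, and expand in Puiseux series in $m$. By \eqref{dmv}, $w\pa m$ has no pole, so $\eta\pa w$ and $mw\pa v$ vanish at the pole. Thus \eqref{dw} and \eqref{dmv} give
$$H'=b,\qquad v_0=3b,\qquad (w\pa m)_0=4/3.$$
Write $w=w_0(1+\omega)$ and $v=3b(1+\psi)$. If $\theta>0$ were the least non-integer power of $m$ in $\omega$ or $\psi$, the same equations would give $(4\theta+1)\omega_\theta=0$ and $(4\theta+3)\psi_\theta=\omega_\theta$, which is absurd. So only integer powers occur. With $x=\delta b/b$, the terms of order $m$ give
$$5\omega_1=-(3\mu+3W+c),\qquad 7\psi_1=\omega_1-3x.$$

We have $H_1=b/(1+\omega)$ and $H_2=3b/(1+\omega)^2$. So the first three terms of \eqref{Phi} add up to
$$3b\Big(Wm\rho^2-\Big(\rho-\frac r{1+\omega}\Big)^2\Big).$$
The coefficient of $m$ in $\Phi/b$ gives
\begin{equation}\label{Wsecond}
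8W'=21W+24c+51ab.
\end{equation}
The coefficient of $m^2$ gives
\begin{equation}\label{obstruction}
6cW+3(W+c-\omega_1)^2+24(W+c)\psi_1+12W(W+c)=\mathcal R.
\end{equation}
Here $\mathcal R$ is a combination of $b$, $W'$, $\delta W$, $\Delta W$ whose coefficients are polynomials in $a,b,c,W,x,\omega_1,\psi_1$. Applying $\delta$ to $b'/b=1$ and to \eqref{Wsecond}, we get from \eqref{rules}
$$x'=2x+\mu,\qquad 8(\delta W)'=37\delta W+8\mu W'+51(a+b)bx.$$

Now $b$ is a multiple of $e^y$. Solving successively for $W,\mu,x,\delta W$, we see that each is a constant plus terms with positive exponents. As $y\to-\infty$, the quantities $b,W',\delta W,\Delta W$ tend to $0$, and
$$W\to-\frac{8c}7,\quad \mu\to\frac{4c}7,\quad x\to-\frac{2c}7,\quad \omega_1\to\frac c7,\quad \psi_1\to\frac c7.$$
So \eqref{obstruction} becomes $-36c^2/7=0$, a contradiction.
\end{proof}

\subsection{Poles of the first kind}\label{first}

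From now on we write $k$ for $k_0$; it is a non-zero constant with respect to $y$. We set
$$A=H'-b,\qquad \beta=\delta k/k,\qquad \chi(\lambda)=\lambda^2-4\lambda+3+3k.$$

\begin{lemma}\label{odes}
We have $\beta'=2\beta$ and
\begin{gather}
H''-4H'+3b+3ka=0,\quad\text{that is,}\quad A'=3(A-ka),\label{E1}\\
3W'-8W=8c+20ab+2aA-6A^2/k,\label{E2}\\
3(A-ka)\mu+6k\,\delta H-\tfrac32ka\beta=M,\label{E3}\\
\chi(\mathsf d-2)\,\delta H=\mu'H'+2\mu H''-6\mu H'-3ka\beta,\label{E4}\\
(\mathsf d-4)\Big(\mu+\frac{3W}2+\frac{3A^2}{2k}+4a^2\Big)=4c+16a(b-a),\label{E5}
\end{gather}
where
\begin{align*}
M={}&(3b+6ka-9A)W-(2A+b)W'-6cA\\
&+2a(A+b)(A+3b)-3A^2(A+7b)/k.
\end{align*}
\end{lemma}

\begin{proof}
At the pole $H_1=H'$, $H_2=H''+2H'$ and $W_1=W'$. So lemma \ref{residue} gives \eqref{E1} and \eqref{E2}. Applying $\delta$ to $k'=0$ and to \eqref{E1}, and using \eqref{rules}, gives $\beta'=2\beta$ and \eqref{E4}. Equation \eqref{E5} follows by expanding its left-hand side with \eqref{rules}, \eqref{E1} and \eqref{E2}.

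To prove \eqref{E3}, expand $\log(w/w_0)$ and $\log(mv^2/k)$ in Puiseux series in $\eta$. Only integer powers occur. Indeed, a least non-integer power $\eta^\theta$ would produce a term in $\eta^{\theta-1}$ in \eqref{dw} or in the second equation of \eqref{dek}, which nothing could cancel. Write the two series as $\omega_1\eta+\omega_2\eta^2+\cdots$ and $\sigma_1\eta+\sigma_2\eta^2+\cdots$. Equations \eqref{dw} and \eqref{dek} give
\begin{gather*}
k\omega_1=A,\qquad k\sigma_1=4b-2A,\qquad \eta w\pa\eta=k+(5b-3A)\eta+O(\eta^2),\\
2k\omega_2=-\mu-W-(6b-2A)A/k,\\
2k^2\sigma_2=k(2W-\beta)+2A(A+b)-(5b-3A)(4b-2A).
\end{gather*}
Using \eqref{res0}, the coefficient of $\eta^2$ in $\Phi$, multiplied by $k$, is
\begin{multline*}
-3ak^2\Big(\sigma_2+\frac{\sigma_1^2}2\Big)+6k(A-ka)\omega_2+(6ka-9A-3b)\frac{A^2}k-A(3W'-2aH')\\
+(3b+6ka-6A)W+(A-b)W'-6cA-6k\,\delta H.
\end{multline*}
Substituting $\sigma_1,\sigma_2,\omega_2$ and equating to zero gives \eqref{E3}.
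\end{proof}

\begin{lemma}\label{cmc}
We have $H'\neq0$.
\end{lemma}

\begin{proof}
Otherwise $h=\bar h=0$, and $A=-b$, $k=-b/a$, $\beta=0$. Let $K_1=4ab+c-K$. Then \eqref{E2} reads $3K_1'=8K_1$, and \eqref{E3} reads $b(6K_1+K_1')=0$. Hence $K_1=0$, contradicting \eqref{hyp}.
\end{proof}

By \eqref{E1} we have $\chi(\mathsf d)H'=0$. A root $\lambda$ of $\chi$ satisfies $3k=-(\lambda-1)(\lambda-3)$, so $\lambda\neq1,3$. We set
\begin{gather*}
q(\lambda)=19\lambda^2-78\lambda+72,\\
W_*=\frac{\lambda^2+15\lambda-36}{(3\lambda-4)(\lambda-3)},\qquad
\mu_*=\frac{2(12-\lambda)}{(3\lambda-4)(\lambda-3)}.
\end{gather*}

\begin{lemma}\label{single}
We have $H''=\lambda H'$, where $\lambda$ is a root of $\chi$ which is either a rational number $\leqslant2$ or a root of $q$. Moreover $\beta=0$.
\end{lemma}

\begin{proof}
Suppose that $H$ contains a non-zero term $g=Cy^je^{\lambda y}$, with $j$ maximal, and that $\lambda\notin\Q$, or $\lambda>2$, or $(\lambda,j)=(2,1)$. We claim that $q(\lambda)=0$.

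All exponents lie in $\Q+\mathbb Z\lambda$. If $\lambda\in\Q$ we order them as usual. Otherwise we order them first by the coefficient of $\lambda$, then by the rational part. Terms with the same exponent are ordered by the power of $y$. This order is compatible with products. The leading term of $a$ and of $b$ is $g$, and that of $A$ is $(\lambda-1)g$. The terms $e^{2y}$, $e^{8y/3}$, $e^{4y}$ are lower than $g^2$.

By \eqref{E2} and \eqref{E5}, $W=W_*g^2$ and $\mu=\mu_*g^2$ up to lower terms. Hence $M=M_*g^3$ up to lower terms, where
\begin{align*}
M_*&=(6+\lambda-6\lambda^2)W_*+2\lambda(\lambda+2)+\frac{9(\lambda-1)(\lambda+6)}{\lambda-3}\\
&=\frac{-76\lambda^3+308\lambda^2-240\lambda}{(3\lambda-4)(\lambda-3)}.
\end{align*}
By \eqref{E3}, $\delta H=X_*g^3$ up to lower terms, with $\lambda(\lambda-1)\mu_*+6kX_*=M_*$. Since $\chi(3\lambda-2)=(2\lambda-2)(4\lambda-6)$, equation \eqref{E4} gives $(2\lambda-2)X_*=\lambda\mu_*$. Therefore
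$$0=M_*-2\lambda\mu_*=\frac{-4\lambda q(\lambda)}{(3\lambda-4)(\lambda-3)},$$
which proves the claim.

The roots of $q$ are irrational and their sum is not $4$, whereas the roots of $\chi$ have sum $4$. So $H'$ cannot contain two distinct exponents: either both would be roots of $q$, or both would be rational and one would exceed $2$. Nor can it contain $ye^{2y}$. Thus $H'$ is a multiple of $e^{\lambda y}$, with $\lambda$ as stated. In particular $k$ is algebraic over $\Q$, so $\delta k=0$.
\end{proof}

\begin{proof}[Proof of proposition \ref{key}]
It remains to exclude the situation of lemma \ref{single}.

\emph{Case 1: $\lambda=0$.} Then $k=-1$, $u=H'$ is a non-zero constant, and \eqref{E1} gives $a=b-4u/3$ and $3(A-ka)=-u$. All exponents are non-negative. We keep only the terms of exponent $0$, which are polynomials in $b$. From \eqref{E2} and \eqref{rules} we get, up to terms of lower degree,
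$$W=-3b^2+2ub+\cdots,\qquad \mu=2b^2+\cdots,\qquad M=-20ub^2+\cdots.$$
Then \eqref{E3} gives $\delta H=3ub^2+\cdots$. Since $\chi(-2)=12$, equation \eqref{E4} gives $\delta H=-ub^2+\cdots$. This is a contradiction.

In the remaining cases $\lambda\neq0$. Also $\lambda\neq4$, so $k\neq-1$. With $\varepsilon=2i\tau/(1+k)$, equation \eqref{E1} gives
$$a=\varepsilon+g,\quad b=-k\varepsilon+g,\quad A=k\varepsilon+(\lambda-1)g,\quad g'=\lambda g\neq0.$$
We have $\delta\lambda=\delta\varepsilon=0$. By \eqref{rules}, the element $x=\delta H/g=\delta g/g$ satisfies $x'=2x+\lambda\mu$, and so $(\mathsf d-2)(\mathsf d-4)x=-2\lambda K$. Equation \eqref{E3} reads $M/g=(\lambda-1)(\mathsf d-2\lambda+4)x$. Hence
\begin{equation}\label{last}
(\mathsf d-2)(\mathsf d-4)\frac Mg+2\lambda(\lambda-1)(\mathsf d-2\lambda+4)K=0.
\end{equation}
Solving \eqref{E2} gives
$$W=-c+3k\varepsilon^2+2\varepsilon(\lambda-3)g+W_*g^2+Ce^{8y/3}.$$
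If $\lambda=4/3$, the term $W_*g^2$ is replaced by $C_1yg^2$, with $C_1\neq0$ because $\lambda^2+15\lambda-36\neq0$.

\emph{Case 2: $\lambda\neq0$ and $\tau=0$.} Then $\varepsilon=0$. The terms of exponent $0$ in $M/g$ and $K$ are $c\lambda(2\lambda-5)$ and $c$. So \eqref{last} gives $-4c\lambda(\lambda-3)(\lambda-4)=0$, a contradiction.

\emph{Case 3: $\lambda=4/3$ and $\tau\neq0$.} The coefficient of $yg$ is $-\frac{26}3k\varepsilon C_1\neq0$ in $M/g$, and it is zero in $K$. This contradicts \eqref{last}.

\emph{Case 4: $\lambda\neq0,4/3$ and $\tau\neq0$.} Since also $\lambda\neq8/3$, the exponent $\lambda$ differs from the other possible exponents $-\lambda$, $0$, $2\lambda$, $8/3$, $8/3-\lambda$ in \eqref{last}. The coefficient of $g$ in $K$ is $\varepsilon(\lambda-4)(\lambda-6)/3$. The coefficient of $g$ in $M/g$ is
\begin{multline*}
\varepsilon\Big(-k(6+2\lambda)W_*+2(\lambda-3)(6-4\lambda^2)+2\lambda(\lambda+2-2k)+6(\lambda-1)(2\lambda-9)\Big)\\
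=-\frac{2\varepsilon\lambda(\lambda-2)(\lambda-4)(29\lambda-30)}{3(3\lambda-4)}.
\end{multline*}
So \eqref{last} gives $(\lambda-2)^2(29\lambda-30)+(\lambda-1)(3\lambda-4)(\lambda-6)=0$, that is,
$$32\lambda^3-171\lambda^2+282\lambda-144=0.$$
This cubic has no root modulo $5$, so it is irreducible over $\Q$. But $\lambda$ has degree at most $2$ over $\Q$ by lemma \ref{single}. This last contradiction proves the proposition.
\end{proof}

\subsection{Counting the solutions}

Let $\cZ_j$ be the zero set of $\cF_j$ in $\cX$. By lemma \ref{lemF}, every invariant point lies in every $\cZ_j$.

\begin{prop}\label{count}
The set $\cZ_{182}$ has at most $1980$ points. For a universal integer $j_0$, the set $\cZ_{j_0}$ is the set of invariant points.
\end{prop}

\begin{proof}
We use the following observation. Let $Y$ be a non-invariant component, of multiplicity $d$, of a subscheme of $\cX$ defined by some polynomials. Then some derivative of order at most $d$ of one of these polynomials does not vanish on $Y$. Indeed, choose $f$ vanishing on $Y$ and $D\in\{D_1,D_2\}$ such that $Df$ does not. In the local ring of $Y$, the element $f^d$ lies in the ideal of the subscheme, while $D^d(f^d)=d!\,(Df)^d$ on $Y$.

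Next, the components of $\{F=0\}$ have multiplicity at most $2$. To see this, write $sF=\bar Ps^2+Gs+RP$. The claim is clear for a component dominating the quadric $t\bar t+\nu^2=1$. For a component lying over a curve $\Gamma$, we may assume $t\not\equiv0$ on $\Gamma$, so that $(\nu,t)$ are local coordinates on the quadric. The non-zero polynomial $P$ has degree at most $2$ in each of $\nu$ and $t$, so it vanishes to order at most $2$ along $\Gamma$.

By proposition \ref{key}, some rational linear combination $F_1$ of elements of $\cF_2$ vanishes on no component of $\{F=0\}$. Its degree is at most $9$. By B\'ezout's theorem \cite[section 12.3]{Ful}, the curves $Y$ composing $\{F=F_1=0\}$, with multiplicities $d_Y$, satisfy
$$\sum d_Y\deg Y\leqslant4\cdot5\cdot9=180.$$
By proposition \ref{key} again, each $Y$ is cut properly by a combination of elements of $\cF_{182}$ of degree at most $9+2d_Y\leqslant11d_Y$. Hence $\cZ_{182}$ has at most $11\cdot180=1980$ points.

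Finally, the elements of $\cF_{182}$ have degree at most $369$, so these points have multiplicity at most $4\cdot369^3$. The observation shows that $j_0=182+4\cdot369^3$ works.
\end{proof}

\begin{proof}[Proof of theorem \ref{finite}]
Take $N$ pairwise non-congruent immersions and an admissible disc, and include their data in the construction of section \ref{field}.

No two of them have the same germ of data at $p_0$, even up to the sign of $(\nu,t)$. Otherwise, by theorem \ref{daniel}, they would coincide near $p_0$ after a congruence. In a conformal coordinate both solve the same system $f_{z\bar z}=B(z,f,\rmd f)$, with $B$ smooth, which expresses that the mean curvature is $H$. By unique continuation \cite{Ar} they would coincide on $\cV$.

We thus get $2N$ distinct solutions of the system in $\K$. At most $1980$ of them have $s\bar s\neq0$. For the others $s=\bar s=0$, since these are conjugate germs. Then $\nu\neq0$, for otherwise $\pa\nu=-bt$ would contradict \eqref{quadrics}. So $c\nu^2=-W$ and $t=-h/(c\nu)$, which leaves at most two solutions. Hence $2N\leqslant1982$.
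\end{proof}

\begin{proof}[Proof of theorem \ref{existence}]
The condition is necessary by lemma \ref{lemF}. For the converse, construct $\K$ and choose $p_0$ without using any immersion. The triple and its conjugates give a complex point of $\cZ_{j_0}$. Since this set is finite and $\K$ is algebraically closed, the point has coordinates in $\K$. By proposition \ref{count} it solves the system in $\K$.

Its coordinates generate a finite extension of the field of germs. A primitive element of this extension is a simple root of its minimal polynomial. By the implicit function theorem it is the value at $p_0$ of a smooth germ satisfying the same polynomial. We obtain a smooth complex solution $(\nu,t,\bar t,s,\bar s)$ near $p_0$ with the given value at $p_0$.

As the system prescribes all first derivatives, a solution is determined by its value at $p_0$. Conjugating our solution and exchanging barred and unbarred variables gives a solution with the same value. So $\nu$ is real, and $\bar t,\bar s$ are the conjugates of $t,s$. Theorem \ref{daniel} now gives the immersion and its uniqueness.
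\end{proof}

\section{Isometric deformations preserving the mean curvature}

We use the following consequence of \cite[section 3]{DDV} and of the sister correspondence \cite[theorem 5.2]{D07}. If a surface in $\E$ has constant $H$ and $K$, with $(H,\tau)\neq(0,0)$, then either $K=0$ and it is part of a vertical cylinder, or $K=4H^2+\kappa<0$.

\begin{cor}\label{infinite}
Let $\cV$ be simply connected. The set $\cI(\rmd s^2,H)$ is infinite if and only if $H$ is constant and one of the following holds:
\begin{enumerate}
\item $H=\tau=0$ and $\cV$ has a minimal isometric immersion not contained in a horizontal slice;
\item $(H,\tau)\neq(0,0)$ and $K\equiv0$;
\item $(H,\tau)\neq(0,0)$ and $K\equiv4H^2+\kappa<0$.
\end{enumerate}
\end{cor}

\begin{proof}
Necessity follows from theorem \ref{finite} and the result just quoted, since immersions into slices form at most one class.

For the converse, we recall the known families of solutions of \eqref{quadrics} and \eqref{system}. In case (1) we have the associate family $(\nu,e^{i\theta}t,e^{i\theta}s)$ of \cite{D09,HST}. In case (2), take $\nu=0$, any parallel $t$ of modulus $1$, and $s=-bt^2$. In case (3) we have $c<K<0$. Develop $\cV$ into the hyperbolic plane of curvature $K$, and let $B$ be any Busemann function. Then $|\pa B|=1$, $\Delta B=\sqrt{-K}$ and $\pa\pa B=-\sqrt{-K}(\pa B)^2$, so
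$$\nu=\sqrt{K/c},\qquad t=\frac{2a\nu}{\sqrt{-K}}\pa B,\qquad s=-a(\pa B)^2$$
is a solution. In each case we get a circle of distinct data.
\end{proof}

We call a $C^2$-continuous one-parameter family of immersions \emph{trivial} if its members are all congruent.

\begin{cor}\label{associate}
Assume $\tau\neq0$. A connected minimal surface in $\E$ has no non-trivial minimal isometric deformation, unless it is part of a vertical cylinder or $K\equiv\kappa<0$. In particular, in the Heisenberg space and in the Berger spheres, only parts of vertical cylinders have one.

Likewise, a connected CMC surface with $H\neq0$ and non-constant curvature in $\mathbb S^2\times\R$ or $\mathbb H^2\times\R$ has no non-trivial isometric deformation preserving $H$.
\end{cor}

\begin{proof}
We may pass to the oriented cover. In the non-exceptional case the data of the family vary continuously in a finite set, by theorem \ref{finite}. So they are constant, and the family is trivial. The exceptional cases are covered by the result quoted above.
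\end{proof}

\begin{example}[four immersions]\label{four}
Let $\E=\mathbb H^2\times\R$, so that $c=-1$. Let $0<H<\frac12$ and $\gamma=\sqrt{1-4H^2}$. On $\R^2$ consider the complete metric
$$\rmd s^2=\rmd u_1^2+f(u_1)^2\rmd u_2^2,\qquad f^2=1+\cosh^2(\gamma u_1).$$
Its curvature is not constant. Let $(\sigma,l)$ be one of the four pairs
$$\big(\cosh(\gamma u_1),\ \pm\sqrt{1+\gamma^2}\big),\qquad \big(\sinh(\gamma u_1),\ \pm\sqrt{2-\gamma^2}\big).$$
With a dot for $\rmd/\rmd u_1$, we have
$$\ddot\sigma=\gamma^2\sigma,\qquad f\dot f=\sigma\dot\sigma,\qquad \dot\sigma^2+4H^2\sigma^2+l^2=f^2.$$
In the frame $(\pa_{u_1},\pa_{u_2}/f)$, the operators $\pa$ and $\pb$ act on functions of $u_1$ of weight $j$ as $\rmd/\rmd u_1\mp j\dot f/f$. It follows that
$$\nu=\frac{\dot\sigma}f,\qquad t=\frac{2H\sigma-il}f,\qquad s=H-\frac{\sigma t}f$$
satisfy \eqref{quadrics} and \eqref{system}. No two of these data agree up to the sign of $(\nu,t)$. So $\cI(\rmd s^2,H)$ has at least four elements.

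Changing the sign of $l$ gives the helicoidal mates of \cite{GMM}. Changing $\sigma$ alters the principal curvatures, as in Sa Earp's pairs of minimal surfaces discussed in \cite{D15}.
\end{example}

\begin{rem}
The optimal constant in theorem \ref{finite} therefore lies between $4$ and $991$. The upper bound comes from a crude degree count, and we do not know whether five immersions can occur.
\end{rem}

\end{document}
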